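\documentclass[preprint,prl,letterpaper,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}
\title{Three-body recombination in a dilute superfluid Fermi gas: the absolute
rate and the pairing term beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-body recombination rate, or equivalently the three-body contact, is
calculated for a degenerate two-component Fermi gas with $a<0$ and
$k_F|a|\ll1$. An exact solution of the zero-energy three-body problem fixes its
absolute magnitude. The relative contribution of Cooper pairing is
$(\Delta(T)/\varepsilon_F)^2$ times a coefficient that diverges as $k_Fa\to0$.
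We find all the divergent terms, of orders $(k_Fa)^{-2}$, $(k_Fa)^{-1}$ and
$\ln(k_F|a|)$, in closed form. The first is four times smaller than the earlier
estimate, and the other two weaken the enhancement further.
\end{abstract}
\maketitle

Inelastic losses are a direct measure of local correlations in an ultracold
gas. Bose condensation lowers the three-body recombination rate by a factor of
up to six, as predicted in \cite{KSS} and observed in \cite{Burt}. Babichenko
and Kagan \cite{BK} pointed out that an attractive Fermi gas behaves in the
opposite way. Decoupling the three-particle correlator in the BCS state, they
found an addition
$W_S=W_0(9\pi^2/4)(\Delta/\varepsilon_F)^2(k_Fa)^{-2}$ to the ideal-gas rate
$W_0$, where $a$ is the scattering length and $\Delta$ is the gap. Their $W_0$
contains an undetermined coefficient.

The connection between losses and the number of close triplets \cite{PSS} has
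since been made exact by Werner and Leyronas \cite{WL}. Let
$R^2=\frac23\sum_{i<j}r_{ij}^2$ define the hyperradius. The number of triplets
per unit volume with $R<\epsilon$ behaves at small $\epsilon$ as
$\mathcal C_3\epsilon^{2s+2}$, where $s=1.772724\ldots$ and $\mathcal C_3$ is
the three-body contact density. To leading order in the interaction range
$r_0$, the number of recombination events per unit volume and time is
($\hbar=m=k_B=1$)
\begin{equation}
W=-8s(s+1)\,\mathcal C_3\,\mathrm{Im}\,\bar a_3 , \label{W}
\end{equation}
where $\bar a_3$ is a parameter of the short-range three-body problem.

Less is known about $\mathcal C_3$ itself. The threshold law
$W\propto|a|^{6-2s}$ was found in \cite{DE}. In \cite{ZWT} the ideal-gas rate
was expressed through the three-body scattering hypervolume. In \cite{LW},
$\mathcal C_3$ was calculated for the non-degenerate gas, analytically at
resonance and numerically for $a<0$. A recent experiment \cite{Exp} measured
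both $\mathrm{Im}\,\bar a_3$ and $\mathcal C_3$ for $^6$Li at resonance, and
found a strong suppression at low temperature that is not yet explained. We
know of no controlled calculation of $\mathcal C_3$ for a degenerate
interacting gas.

In the present work such a calculation is made for a homogeneous unpolarized
gas under the conditions
\begin{equation}
a<0,\qquad r_0\ll|a|\ll k_F^{-1},\qquad T\ll\varepsilon_F . \label{cond}
\end{equation}
We obtain the absolute magnitude (\ref{C0}), the normal-state corrections
(\ref{Wn}) and, as the main result, the pairing term (\ref{WS}) through two
orders beyond the mean-field one. These are asymptotic expansions, derived by
the usual perturbation theory of dilute Fermi liquids. Below,
$n=k_F^3/6\pi^2$ and $N_F=k_F/2\pi^2$ are the density and the density of
states of one component, $\tau=\frac35nk_F^2$, and $g=4\pi a$.

\medskip
2. We first reduce $\mathcal C_3$ to the average of a local operator. Under the
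conditions (\ref{cond}), the motion of three atoms at distances of order $|a|$
is not affected by the medium. The operator counting close triplets can
therefore be expanded in gradients of the low-energy fields, as in \cite{HF}.
It vanishes on states of fewer than three atoms. The Pauli principle then fixes
the leading term:
\begin{equation}
\mathcal C_3=A|a|^{6-2s}\langle Q\rangle,\qquad
Q=\sum_\sigma\mathbf O_\sigma^\dagger\cdot\mathbf O_\sigma,\qquad
\mathbf O_\sigma=\psi_{-\sigma}\psi_\sigma\nabla\psi_\sigma . \label{Q}
\end{equation}
The power of $|a|$ follows from dimensions, and $A$ is a pure number. The
average is taken with the contact interaction $g$ in dimensional
regularization, since power divergences are already included in the exact
values of $a$ and $A$. Each vertex $g$ gives one power of $k_Fa$. By parity,
the next three-particle operators have four gradients and are of relative order
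$(k_Fa)^2$. Four-particle operators also need at least four gradients, and are
of relative order $(k_Fa)^5$.

It follows that no ultraviolet logarithm occurs at order $g$. One at order
$g^2$ belongs to a three-particle operator, and can be found from three atoms
in vacuum. There the matrix element of $Q$ factorizes as
$\bM'^{*}\cdot\bM$, where $\bM$ is the amplitude for $\mathbf O_\up$ to
annihilate a scattering state. Let the atoms $\up,\dn,\up$ have momenta
$\bk_1,\bk_2,\bk_3$ and energy $E$ in their center-of-mass frame. Summing the
successive pair collisions gives an equation of the type introduced in
\cite{STM}:
\begin{align}
\bM&=\bk_1-\bk_3+t(k_3)\bX(\bk_3)-t(k_1)\bX(\bk_1),\nonumber\\
\bX(\bq)&=-\frac{3}{8\pi}\,\bq\,\gamma(q)
+\int\frac{d^3p}{(2\pi)^3}\frac{t(p)\bX(\bp)}{p^2+q^2+\bp\cdot\bq-E}.
\label{STM}
\end{align}
Here $\gamma(q)=(3q^2/4-E-i0)^{1/2}$ and $t(q)=g/[1-a\gamma(q)]$. The first
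term of $\bX$ is the product of the pair loop $\gamma/4\pi$ and the $s$-wave
part $-3\bq/2$ of the bare vertex.

The first iteration of (\ref{STM}) is
\[
-\frac{3a}{2}\int\frac{d^3p}{(2\pi)^3}
\frac{\bp\,\gamma(p)}{p^2+q^2+\bp\cdot\bq-E}.
\]
Let $\mu$ be the cosine of the angle between $\bp$ and $\bq$. At large $p$ the
integrand contains, along $\bq$, the term
$\frac{\sqrt3}{2}\bq\,p^{-3}[(2q^2-\frac43E)\mu^2-q^2\mu^4]$. The square
bracket averages to $\frac7{15}q^2-\frac49E$. The logarithm is cut off at
$p\sim1/|a|$ by $t(p)$, and at $p\sim k_F$ by the external momenta. Thus it is
taken into account by replacing the vertex $\bk_1-\bk_3$ in $Q$ with
$\bk_1-\bk_3+\frac12\Lambda\bM_2$, where
\begin{equation}
\Lambda=\frac{3\sqrt3}{\pi}a^2\ln\frac1{k_F|a|},\qquad
\bM_2=\frac7{15}\left(k_1^2\bk_1-k_3^2\bk_3\right)-\frac49E(\bk_1-\bk_3).
\label{M2}
\end{equation}

\medskip
3. To find $A$ we need the zero-energy three-body wave function that tends to
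$(\br_1-\br_3)_z$ at large $R$. We use the Mellin method developed for the
bosonic problem, see \cite{MGE}. Put $\br=\br_1-\br_2$ and
$\boldsymbol\rho=(2\br_3-\br_1-\br_2)/\sqrt3$, so that $R^2=r^2+\rho^2$. Let
$\tan\alpha=r/\rho$, and let $\widehat P$ interchange atoms 1 and 3. The free
equation has the solutions \cite{WC}
\[
\Psi_\nu=(1-\widehat P)\,R^{\nu-2}\frac{u_\nu(\alpha)}{\sin2\alpha}
\frac{\rho_z}{\rho},\qquad
u_\nu=\nu\cos\nu\!\left(\tfrac\pi2-\alpha\right)
-\tan\alpha\,\sin\nu\!\left(\tfrac\pi2-\alpha\right).
\]
In particular $\Psi_3=4\sqrt3(\br_1-\br_3)_z$. As $r\to0$,
\begin{align}
\Psi_\nu&\simeq\frac{\rho_z}{2\rho}
\left[u_\nu(0)\frac{\rho^{\nu-1}}{r}+D(\nu)\rho^{\nu-2}\right],\qquad
u_\nu(0)=\nu\cos\frac{\pi\nu}2,\nonumber\\
D(\nu)&=(\nu^2-1)\sin\frac{\pi\nu}2+\frac{4\nu}{\sqrt3}\cos\frac{\pi\nu}6
-4\sin\frac{\pi\nu}6 . \label{D}
\end{align}
The function $G(\nu)=-D(\nu)/u_\nu(0)$ is even and has poles at
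$\pm3,\pm5,\ldots$ Its zeros are the exponents of the resonant problem, which
are real and begin at $\pm s$ \cite{WC}. On the imaginary axis $G$ is positive
and grows linearly. We shall need
\[
G(0)=\frac{7\pi}6-\frac4{\sqrt3},\quad
G(1)=\frac8\pi-\frac8{3\sqrt3},\quad G(2)=-\frac1{\sqrt3},\quad D(3)=-12 .
\]

In the strip $-1<\mathrm{Re}\,\nu<0$ define
\begin{equation}
\Phi(\nu)=\exp\int_0^\infty
\frac{\sin2\pi\nu\,\ln G(it)}{\cosh2\pi t-\cos2\pi\nu}\,dt . \label{Phi}
\end{equation}
The kernel is periodic in $\nu$ and has poles at $\nu=\pm it$. The Plemelj
formula therefore gives $\Phi(\nu-1)=G(\nu)\Phi(\nu)$ on the imaginary axis,
and $\Phi(0)=G(0)^{-1/2}$. This relation continues $\Phi$ to the right, with
the first pole at $\nu=s$. On vertical lines $|\Phi|$ is bounded by a power.
Hence $f(\nu)=\pi|a|^{-\nu}\Phi(\nu)/\sin\pi\nu$ decays exponentially on these
lines, and it obeys $f(\nu-1)=-|a|G(\nu)f(\nu)$. Consider
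\begin{equation}
\Psi=\left[\int_{\mathrm{Re}\,\nu=3/2}\frac{d\nu}{2\pi i}
+\mathop{\mathrm{Res}}_{\nu=2}+\mathop{\mathrm{Res}}_{\nu=3}\right]
\frac{f(\nu-1)}{|a|D(\nu)}\,\Psi_\nu . \label{Psi}
\end{equation}
The coefficient of $\Psi_\nu$ also equals $f(\nu)/u_\nu(0)$. According to
(\ref{D}), the singular and the regular parts of $\Psi$ at $r\to0$ are
$\rho_z/2\rho$ times
\[
\frac1r\left[\int_{3/2}\frac{d\nu}{2\pi i}
+\mathop{\mathrm{Res}}_{2}\right]f(\nu)\rho^{\nu-1}
\quad\text{and}\quad
\frac1{|a|}\left[\int_{1/2}\frac{d\nu}{2\pi i}+\mathop{\mathrm{Res}}_{1}
+\mathop{\mathrm{Res}}_{2}\right]f(\nu)\rho^{\nu-1}.
\]
The only pole of $f$ between the two lines is $\nu=1$, so the two brackets
coincide. Thus $\Psi$ satisfies the contact condition $\Psi\propto1/r-1/a$.

At large $R$ the residue at $\nu=3$ dominates (\ref{Psi}). Since
$\Phi(2)=\Phi(0)/[G(1)G(2)]$, it equals
$|a|^{-3}(\br_1-\br_3)_z/[G(1)\sqrt{G(0)}]$. At small $R$ we move the line to
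the right, and the pole at $\nu=s$ dominates. The solution normalized to
$(\br_1-\br_3)_z$ therefore tends to $b|a|^{3-s}\Psi_s$, with
\begin{equation}
b=\frac{\pi\,G(1)\sqrt{G(0)}\;\Phi(s-2)}{G(s-1)\,D'(s)\sin\pi s}. \label{b}
\end{equation}

Green's identity on the sphere $R=1$, with boundary terms from the two
$\up\dn$ pairs, reads
$(\nu^2-s^2)\int\Psi_\nu\Psi_s\,d\Omega=\frac{8\pi^2}3u_s(0)D(\nu)$. In the
limit $\nu\to s$ it gives
$\int\Psi_s^2\,d\Omega=\frac{4\pi^2}3D'(s)\cos\frac{\pi s}2$. At distances
$|a|\ll R\ll k_F^{-1}$ the product of three field operators is
$(\br_3-\br_1)\cdot\mathbf O_\up$, and at smaller $R$ the linear function is
replaced by the exact solution. Counting the triplets brings in a factor $1/2$
for identical atoms, the Jacobian $3\sqrt3/8$, and the radial integral
$\epsilon^{2s+2}/(2s+2)$. As a result,
\begin{equation}
A=\frac{\sqrt3\,\pi^2}{8(s+1)}\,b^2D'(s)\cos\frac{\pi s}2 . \label{A}
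\end{equation}
Here $D'(s)=-3.501$ and $G(s-1)=1.154$. In (\ref{Phi}) at $\nu=s-2$, the
constant $\ln G(0)$ contributes $-(s-\frac32)\ln G(0)=-0.0830$, and the
trapezoidal rule gives $-0.0036$ for the remainder. Hence $b\approx1.276$ and
$A\approx4.12$.

Two checks are available. The norm of $\Psi_s$ reproduces the normalization
constant $0.31149$ of \cite{WL,LW}. At large $y=\sqrt3\rho/2$, the poles of
$f$ at $\nu=2,1,0$ give a pair amplitude proportional to
$y-a/2-2(\sqrt3-\pi/3)a^2/\pi y$, in agreement with \cite{ZWT}.

In the ideal gas at $T=0$ we have $\langle Q\rangle=2n^2\tau$, and so
\begin{equation}
\mathcal C_3^{(0)}=\tfrac65A\,n^3k_F^2|a|^{6-2s}
\approx4.94\,n^3k_F^2|a|^{2.455}. \label{C0}
\end{equation}
Together with (\ref{W}), this defines $W_0$. (The hyperradius of \cite{Exp} is
$R/\sqrt2$, so the contact defined there is $2^{s+1}$ times ours.)

\medskip
4. We turn to the interaction corrections in the normal phase at $T=0$, and set
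$k_F=1$ in intermediate formulas. Add a term $h\int Q\,d^3r$ to the
Hamiltonian. Then $\langle Q\rangle=\partial F/\partial h$ at $h=0$, where $F$
is the free energy density at fixed $n$ and $T$. We normal order this term with
respect to the Fermi sea, as is done for three-nucleon forces \cite{HS}. Besides
a constant and the three-body vertex $h(\bk_1-\bk_3)\cdot(\bk_1'-\bk_3')$, this
gives
\begin{align}
\delta\varepsilon_k&=hn(nk^2+2\tau),\nonumber\\
V_{\up\dn}&=h\left[2\tau+n(\bk_1\cdot\bk_1'+\bk_2\cdot\bk_2')\right],\label{V}\\
V_{\sigma\sigma}&=hn(\bk_1-\bk_3)\cdot(\bk_1'-\bk_3').\nonumber
\end{align}
The vertices involving identical atoms are already antisymmetrized.

Both here and in the pairing problem we need the principal-value integral
\[
J[w]=\int\frac{d^3k_1d^3k_2d^3k_1'}{(2\pi)^9}\,
n_{k_1}n_{k_2}n_{k_1'}\frac{w}{U},\qquad
U=\varepsilon_{k_1'}+\varepsilon_{k_2'}-\varepsilon_{k_1}-\varepsilon_{k_2},
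\]
where $\bk_1'+\bk_2'=\bk_1+\bk_2\equiv\mathbf P$. Let $x,y,z$ be the
projections of $\bk_1,\bk_2,\bk_1'$ on the direction of $\bk_1-\bk_1'$. Then
$U=(x-z)(y-z)$, and the integration over transverse components gives
\[
J[w]=\frac1{256\pi^6}\int_{[-1,1]^3}dx\,dy\,dz\,\frac{x-z}{y-z}
(1-y^2)\left[1-\max(x^2,z^2)\right]\overline w .
\]
The transverse average $\overline w$ is $(1+y^2)/2$ for $w=k_2^2$, and $xy$
for $w=\bk_1\cdot\bk_2$. The $x$ integral of the square bracket is
$\frac43(1-|z|^3)$, and with the weight $x^2$ it is $\frac4{15}(1-|z|^5)$. By
homogeneity, the remaining integrals are
\[
\int_0^1\!\!\int_0^1\frac{z^iy^j\,dy\,dz}{z^2-y^2}=\frac{\eta_i-\eta_j}{i+j},
\qquad\eta_0=0,\quad\eta_1=\ln2,\quad\eta_{i+2}=\eta_i+\frac1{i+1}.
\]
In this way we find
\begin{align}
J[1]&=\frac1{48\pi^6}\int_0^1\!\!\int_0^1
\frac{z^2(1-z^3)(1-y^2)}{z^2-y^2}\,dy\,dz=\frac{11-2\ln2}{1680\pi^6},\nonumber\\
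J[k_2^2]&=\frac1{96\pi^6}\int_0^1\!\!\int_0^1
\frac{z^2(1-z^3)(1-y^4)}{z^2-y^2}\,dy\,dz=\frac{23-6\ln2}{6480\pi^6},\label{J}\\
J[\bk_1\cdot\bk_2]&=\frac{-1}{240\pi^6}\int_0^1\!\!\int_0^1
\frac{(1-z^5)y^2(1-y^2)}{z^2-y^2}\,dy\,dz=\frac{37+6\ln2}{45360\pi^6}.\nonumber
\end{align}
The first is the integral of Lee and Yang \cite{LY}. Since
$J[k_1^2]=J[k_2^2]$, it follows that $J[P^2]=\frac43J[1]$.

At order $gh$ the only contribution to the energy is the cross term of
$V_{\up\dn}$ and $g$ in second-order perturbation theory. Its part with four
occupation numbers vanishes by antisymmetry, and its vacuum part has no real
part. What is left is $4gJ[V_{\up\dn}]$. By the symmetry
$\bk_1\leftrightarrow\bk_2$, the combination
$\bk_1\cdot\bk_1'+\bk_2\cdot\bk_2'$ can be replaced with $P^2/2$. The correction
to $\langle Q\rangle$ is thus $4gn(\frac65+\frac23)J[1]$.

The logarithmic correction is
$\Lambda\langle(\bk_1-\bk_3)\cdot\bM_2\rangle/\langle(\bk_1-\bk_3)^2\rangle$
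in relative terms, with the average taken over three Fermi spheres. In the
center-of-mass frame, with $\bp=(\bk_1-\bk_3)/2$,
\[
(\bk_1-\bk_3)\cdot\bM_2=\tfrac4{45}p^4-\tfrac{13}{15}p^2k_2^2
+\tfrac{14}{15}(\bp\cdot\bk_2)^2 .
\]
The averages of $p^4$, $p^2k_2^2$ and $(\bp\cdot\bk_2)^2$ are $9/70$, $58/525$
and $16/525$, and $\langle4p^2\rangle=6/5$. The relative correction is
therefore $-44\Lambda/945$. Collecting the terms, we have
\begin{equation}
\frac{W_n}{W_0}=1+\frac{8(11-2\ln2)}{15\pi}k_Fa
+\frac{44\sqrt3}{315\pi}(k_Fa)^2\ln(k_F|a|)+O\!\left((k_Fa)^2\right).
\label{Wn}
\end{equation}
The linear coefficient is $28/9$ times that of \cite{BK}. The constant part of
$V_{\up\dn}$ alone gives twice the value of \cite{BK}, and the part depending
on $P$ supplies the rest.

\medskip
5. We now include Cooper pairing. For $T_c\ll\varepsilon_F$ the thermodynamics
of a Fermi liquid is that of the BCS model, with the exact density of states
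$N^*$ and the exact $T_c$ \cite{SR}. This holds to all orders in $k_Fa$,
outside an exponentially narrow fluctuation region. The corrections carry
additional powers of $T_c/\varepsilon_F$. Thus $F(T)-F_n(0)$, where $F_n$
refers to the normal phase, is $N^*$ times a universal function of $T$ and
$T_c$. The BCS functional depends on the coupling only through the term
$-N^*\Delta^2\ln T_c$, and it is stationary in $\Delta$. Consequently
\begin{equation}
\langle Q\rangle=\langle Q\rangle_{n,T=0}
-N^*\Delta^2(T)\frac{\partial\ln T_c}{\partial h}
+\left[F(T)-F_n(0)\right]\frac{\partial\ln N^*}{\partial h}. \label{master}
\end{equation}
Here $N^*=N_F[1+O(g^2)]$, and (\ref{V}) gives
$\partial\ln N^*/\partial h=-2n^2$ to leading order. It remains to find the
shift of $T_c$ produced by a weak three-body force.

The transition temperature obeys
$\ln(T_c/\varepsilon_F)=\mathrm{const}+1/(N^*Z^2\Gamma)$. Here $Z$ is the
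quasiparticle residue, which differs from unity only in second order, and
$\Gamma$ is the amplitude for $(\bk\up,-\bk\dn)\to(\bk'\up,-\bk'\dn)$. It is
averaged over the Fermi surface, with the Cooper logarithms removed. Once these
are removed, no infrared divergences remain \cite{Sh}. At $h=0$,
\[
\ln(T_c/\varepsilon_F)=1/(N_Fg)+\mathrm{const}+O(g),
\]
see \cite{GMB}, and \cite{Beane} for the $O(g)$ term. The constant $2\tau h$
in $V_{\up\dn}$ is simply a shift of $g$. It changes $\ln T_c$ by
$-2\tau h/N_Fg^2$, with a relative error $O(g^2)$. The rest of $V_{\up\dn}$
equals $2hn\,\bk\cdot\bk'$ for a pair at rest. It has no $s$-wave part, either
by itself or in a ladder with $g$. We can therefore write
\begin{equation}
\delta\ln T_c=-\frac{2\tau h+\Gamma_m+\Gamma_{ph}+\Gamma_3+\Gamma_\Lambda
+O(g^2h)}{N_Fg^2}. \label{dTc}
\end{equation}
The terms $\Gamma_m$, $\Gamma_{ph}$ and $\Gamma_3$ exhaust the order $gh$.
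They come from the effective mass, from two-body vertices joined by a
particle-hole pair, and from the three-body vertex joined to $g$ by three
lines. The term $\Gamma_\Lambda$ is the logarithm (\ref{M2}).

The change of $N^*$ is equivalent to
\begin{equation}
\Gamma_m=-2ghn^2=-\tfrac23\,ghnN_F . \label{Gm}
\end{equation}

To calculate $\Gamma_{ph}$, introduce
$\chi(\bp,\bq)=(n_{\bp-\bq/2}-n_{\bp+\bq/2})/(\bp\cdot\bq)$. Shifting the
momentum in each of its two terms, we find
\[
\int\frac{d^3p}{(2\pi)^3}\chi=N_FL_1,\qquad
\int\frac{d^3p}{(2\pi)^3}\chi p^2
=N_F\left(\frac23+L_3-\frac{q^2}4L_1\right),
\]
\[
L_j(q)=\frac1q\int_0^1\kappa^j
\ln\left|\frac{2\kappa+q}{2\kappa-q}\right|d\kappa .
\]
In the crossed diagram $\bq=\bk+\bk'$, and the product of the two $\up\dn$
vertices is integrated with $+\chi$. The intermediate momenta are
$\bp_\pm=\bp\pm\bq/2$. The momentum-dependent parts of the two vertices add up
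to
\[
hn(\bk\cdot\bp_+-\bk'\cdot\bp_-)+hn(\bk'\cdot\bp_+-\bk\cdot\bp_-)=hnq^2 ,
\]
so this diagram gives $ghnN_Fq^2L_1$.

In the direct diagram $\bq=\bk-\bk'$ and the weight is $-\chi$. One vertex is
$g$ and the other is $V_{\up\up}$ or $V_{\dn\dn}$. The sum of the latter two is
\[
hn\left[(\bk-\bp_-)\cdot(\bk'-\bp_+)+(\bk+\bp_+)\cdot(\bk'+\bp_-)\right]
=2hn\left(1+p^2-\tfrac54q^2\right),
\]
so this diagram gives $ghnN_F[(3q^2-2)L_1-2L_3-\frac43]$.

In both cases the Fermi-surface average is $\frac12\int_0^2q\,dq$. It is
evaluated with
\[
\int_0^1\!\!\int_0^1\kappa^ix^j
\ln\left|\frac{\kappa+x}{\kappa-x}\right|d\kappa\,dx
=\frac{l_i+l_j}{i+j+2},\qquad l_j=\int_0^1t^j\ln\frac{1+t}{1-t}\,dt,
\]
where $l_0=2\ln2$, $l_1=1$, $l_2=(1+2\ln2)/3$ and $l_3=2/3$. We obtain
$\langle L_1\rangle=(1+2\ln2)/3$, which is the constant of \cite{GMB},
$\langle q^2L_1\rangle=(16+8\ln2)/15$ and $\langle L_3\rangle=(2+6\ln2)/15$.
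The logarithms cancel in the sum:
\begin{equation}
\Gamma_{ph}=ghnN_F\left\langle(4q^2-2)L_1-2L_3-\tfrac43\right\rangle
=2\,ghnN_F . \label{Gph}
\end{equation}

In $\Gamma_3$ one of the four external lines ends on the vertex $g$. The four
diagrams are equal by spin symmetry and time reversal. Let the atom $\bk\up$
collide with an atom $\bq\dn$ of the Fermi sea and produce $\bp_1\up$ and
$\bp_2\dn$. The three-body vertex then converts
$(\bp_1\up,\bp_2\dn,-\bk\dn)$ into $(\bk'\up,\bq\dn,-\bk'\dn)$, with the
amplitude $h(\bp_2+\bk)\cdot(\bq+\bk')$. The occupation factor is that of the
second-order self-energy,
\[
n_q(1-n_{p_1})(1-n_{p_2})+(1-n_q)n_{p_1}n_{p_2}.
\]
We average over $\bk'$, symmetrize in $\bp_1,\bp_2$, and omit the vacuum loop,
which has no real part. This gives $\Gamma_3=2ghS$, where
\[
S=\int\frac{d^3q\,d^3p_1}{(2\pi)^6}\,
\frac{(n_{p_1}n_{p_2}-2n_qn_{p_1})(q^2+3\bk\cdot\bq)}
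{\varepsilon_k+\varepsilon_q-\varepsilon_{p_1}-\varepsilon_{p_2}} .
\]

This integral reduces to (\ref{J}). Identify $(\bk_1,\bk_2,\bk_1')$ with
$(\bp_1,\bp_2,\bk)$ in the first term and with $(\bk,\bq,\bp_1)$ in the second.
The denominators become $U$ and $-U$, respectively. With
$w=\frac32P^2-\frac12(k_1^2+k_2^2)$, the factor $q^2+3\bk\cdot\bq$ becomes
$w-1-U$ in the first term and $w-1$ in the second. The part $-U$ contributes
$-n^2$. In the rest, each of the three momenta of $J$ is placed on the Fermi
surface in turn, which amounts to applying $2\pi^2\partial/\partial k_F$. Since
$J[w]\propto k_F^9$, $J[1]\propto k_F^7$ and $J[w]=2J[1]-J[k_2^2]$, we have
\[
S=2\pi^2\left(9J[w]-7J[1]\right)-n^2=\frac{11-2\ln2}{210\pi^4}.
\]
Using $nN_F=1/12\pi^4$, we get
\begin{equation}
\Gamma_3=\tfrac4{35}(11-2\ln2)\,ghnN_F . \label{G3}
\end{equation}

Finally, $\Gamma_\Lambda$ is the first-order matrix element of the vertex
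(\ref{M2}) for the pair and one atom $\bq$ of the Fermi sea. In their
center-of-mass frame $\bk_1=\bk-\bq/3$, $\bk_3=2\bq/3$ and $E=1+q^2/3$.
Averaging over the direction of $\bk$ turns $\bk_1-\bk_3$ into $-\bq$, and
$\bM_2$ into $\bq(5/27-q^2/135)$. In the Fermi sphere
$\langle q^4\rangle/\langle q^2\rangle=5/7$, so
\begin{equation}
\Gamma_\Lambda=2\tau h\Lambda\left(-\tfrac5{27}+\tfrac1{189}\right)
=-\tfrac{34}{189}\,2\tau h\Lambda . \label{GL}
\end{equation}

The sum of (\ref{Gm}), (\ref{Gph}) and (\ref{G3}) is
$\frac8{105}(34-3\ln2)ghnN_F$. We substitute (\ref{dTc}) into (\ref{master}),
divide by $2n^2\tau$, and use $gn=4k_Fa\,\varepsilon_F/3\pi$ and
$gN_F=2k_Fa/\pi$. The result is $W=W_n+W_S(T)+W_T(T)$, with
\begin{equation}
\frac{W_S(T)}{W_0}=\frac{9\pi^2}{16}
\left(\frac{\Delta(T)}{\varepsilon_F}\right)^2
\left[\frac1{(k_Fa)^2}+\frac{8(34-3\ln2)}{63\pi\,k_Fa}
+\frac{34\sqrt3}{63\pi}\ln(k_F|a|)+O(1)\right] \label{WS}
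\end{equation}
and
\begin{equation}
\frac{W_T(T)}{W_0}=\frac{F_n(0)-F(T)}{\tau}\left[1+O(k_Fa)\right]. \label{WT}
\end{equation}
Here $\Delta(T)$ is the true gap, including the medium corrections of
\cite{GMB,Beane}. By (\ref{master}), the square bracket in (\ref{WS}) does not
depend on temperature in any order of $k_Fa$. We have not calculated its
$O(1)$ term.

The leading term of (\ref{WS}) confirms the sign and the scaling found in
\cite{BK}, with a coefficient four times smaller. It can be checked by Wick's
theorem, which gives $2\tau|\langle\psi_\dn\psi_\up\rangle|^2=2\tau\Delta^2/g^2$
for the pairing part of $\langle Q\rangle$. The factor of four arises because
the anomalous average is $\Delta/2E_k$, whereas $\Delta/E_k$ is used in
\cite{BK}.

The two new terms have the coefficients $1.290$ and $0.298$, and for $a<0$ both
are negative. At $k_F|a|=0.3$ they multiply the leading term by $0.58$, so that
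for a given gap the effect is about seven times weaker than the estimate of
\cite{BK}. At $k_F|a|\approx0.74$ they cancel the leading term altogether. This
marks the breakdown of the expansion, and shows that the mean-field formula
cannot be extrapolated to $k_F|a|\sim1$. For the same reason our results do not
determine the resonant value measured in \cite{Exp}.

Although $W_S$ is exponentially small compared with the omitted terms of
(\ref{Wn}), those terms do not depend on temperature. The pairing term is
therefore seen in the variation of $W$ with $T$ at fixed density. Above $T_c$,
Eq.~(\ref{WT}) gives $W_T=W_0(5\pi^2/12)(T/\varepsilon_F)^2$ to leading order,
and below $T_c$ it remains of order $W_0(T_c/\varepsilon_F)^2$. Thus (\ref{WS})
contains every term of $W(T)-W(T_c)$ that is parametrically larger than this
thermal background. Near the transition
$\Delta^2=8\pi^2T_c(T_c-T)/7\zeta(3)$. The recombination rate therefore has a
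sharp minimum at $T_c$, where its slope jumps by
$9\pi^4W_0T_c/[14\zeta(3)\varepsilon_F^2]$ times the square bracket of
(\ref{WS}).

\begin{thebibliography}{99}
\bibitem{KSS} Yu. Kagan, B. V. Svistunov, and G. V. Shlyapnikov, JETP Lett.
42, 209 (1985).
\bibitem{Burt} E. A. Burt et al., Phys. Rev. Lett. 79, 337 (1997).
\bibitem{BK} V. S. Babichenko and Yu. Kagan, ``Influence of Cooper pairing on
the inelastic processes in a gas of Fermi atoms'', arXiv:1201.6261.
\bibitem{PSS} D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev.
Lett. 93, 090404 (2004).
\bibitem{WL} F. Werner and X. Leyronas, ``Three-body contact for fermions. I.
General relations'', arXiv:2211.09765.
\bibitem{DE} J. P. D'Incao and B. D. Esry, Phys. Rev. Lett. 94, 213201 (2005).
\bibitem{ZWT} J. Zhang, Z. Wang, and S. Tan, arXiv:2501.05194.
\bibitem{LW} X. Leyronas and F. Werner, ``Three-body contact for fermions. II.
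Non-degenerate limit'', arXiv:2608.15324.
\bibitem{Exp} C. Heintze et al., ``The three-body contact of the unitary Fermi
gas'', arXiv:2612.31312.
\bibitem{HF} H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A 678, 277 (2000).
\bibitem{STM} G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP 4,
648 (1957).
\bibitem{MGE} C. Mora, A. O. Gogolin, and R. Egger, arXiv:1007.4818;
D. S. Petrov, ``The few-atom problem'', arXiv:1206.5752.
\bibitem{WC} F. Werner and Y. Castin, Phys. Rev. Lett. 97, 150401 (2006).
\bibitem{HS} K. Hebeler and A. Schwenk, Phys. Rev. C 82, 014314 (2010).
\bibitem{LY} T. D. Lee and C. N. Yang, Phys. Rev. 105, 1119 (1957).
\bibitem{SR} J. W. Serene and D. Rainer, Phys. Rep. 101, 221 (1983).
\bibitem{Sh} R. Shankar, Rev. Mod. Phys. 66, 129 (1994).
\bibitem{GMB} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP 13,
1018 (1961).
\bibitem{Beane} S. R. Beane, Z. Capatti, and R. C. Farrell, arXiv:2407.20168;
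S. R. Beane, R. C. Farrell, and C. P. Shotwell, arXiv:2610.20434.
\end{thebibliography}
\end{document}
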